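# Direct Causal Edges in Zero-Inflated Networks Are Identifiable Despite Hidden Confounders and Mediators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-cell experiments measure some genes and miss others, yet identifiability results for zero-inflated directed graphical models assume that no relevant variable is missing. We remove this assumption. In our networks each node is either zero or a function of its parents plus noise. The functions, the probabilities of zero and the noise densities are unknown, and any number of nodes may be hidden. We prove that the joint law of two variables determines an edge $u\to v$ between them, both its orientation and the fact that it is direct, under a steepness condition on that edge alone. No faithfulness, instrument or restriction on the hidden graph is needed. For Gaussian noise the condition is that the slope of the response exceeds $\sigma_v/\sigma_u$ somewhere, and this threshold is sharp. In the moment-parametrized polynomial models of Yu, Drton and Shojaie, of any degree, almost every parameter identifies the subgraph induced on any set of observed nodes. We also treat direct effects and counts with dropout, and show that $O(\log m)$ samples and $O(m^2n)$ operations recover the graph on $m$ observed nodes.

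## 1. Introduction

A directed acyclic graph (DAG) describes a system of variables by listing the direct causes of each. Conditional independence determines the DAG only up to Markov equivalence (Spirtes et al., 2000). Restrictions on the mechanisms can single out one graph. Examples are non-Gaussian noise (Shimizu et al., 2006), nonlinearity (Peters et al., 2014) and known noise variances (Loh and Bühlmann, 2014).

In single-cell data a gene is off in some cells and takes continuously varying values in the others. McDavid et al. (2019) modeled this with undirected Hurdle distributions. Yu, Drton and Shojaie (2020) introduced directed Hurdle models, with Gaussian noise and polynomial parameters, and proved that the exact DAG is identifiable when the log odds of being on are "strong" polynomials. They left consistent estimation open. Choi et al. (2020) and Choi and Ni (2023) obtained identifiability for zero-inflated counts; see Ni (2026) for a review.

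These results require causal sufficiency, which gene expression panels do not have. The T helper cell panel analyzed by Yu et al. covers 80 genes. An association between two of them may come from an unmeasured common regulator, or may pass through an unmeasured intermediate gene. The biological question is whether one gene regulates the other *directly*.

General methods for hidden variables answer this question only in part. In linear non-Gaussian models, ancestral relations can be identified but direct effects in general cannot (Hoyer et al., 2008; Salehkaleybar et al., 2020; see also Chen et al., 2025). In nonlinear additive models, Maeda and Shimizu (2021) resolve pairs that are joined by no hidden path. Pham et al. (2026) resolve some further pairs, using faithfulness and other observed variables. Other approaches assume correlated Gaussian errors and sublinear mechanisms (Li et al., 2024), a discrete confounder and a known direction (Burauel et al., 2024), heteroscedasticity in auxiliary variables (Zou et al., 2026), or interventions on every gene (Zhang and Li, 2026).

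In this paper we show that zero-inflation itself resolves the difficulty. Hidden genes are also off in some cells. In a positive fraction of cells, all regulators of $v$ other than $u$ are off, and $Y_v$ follows a single curve in $Y_u$ up to noise. We cannot tell which cells these are, and we do not know the noise distribution. However, the marginal law of $Y_v$ contains a pure noise component, and this lets us cancel the noise in the Fourier domain. What remains is a measure that puts mass on the curve. No hidden confounder or mediator can produce such a measure, and if the curve is steep then no network with the opposite orientation can either. To our knowledge, no earlier result identifies direct edges from pairwise observational laws while allowing any graph of hidden confounders and mediators, with arbitrary interactions.

Several ingredients have precedents. Yu et al. also set variables to zero in their proof, though there the variables are observed. Jin and Cai (2007) use an atom and high frequencies to find a noise variance. Our Lemma 10 is an elementary relative of the microlocal F. and M. Riesz theorem of Brummelhuis (1989). Reading a network off complex poles, as in Theorem 6, goes back to Fefferman (1994).

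Section 2 defines the models. Section 3 contains the main theorem, its sharpness, and generic identifiability for polynomial models. Section 4 treats estimation. All proofs are in the Appendix.

Throughout, $\lambda$ is Lebesgue measure plus a unit mass at $0$, and $\mathbb 1_y$ indicates $y\ne0$. A hat denotes a characteristic function, a dot denotes a derivative, and a prime marks objects belonging to a second network.

## 2. Directed Graphical Models with Hidden Zero-Inflated Nodes

### 2.1 Hurdle Networks

**Definition 1 (Hurdle networks).** Let $\mathcal G=(\mathcal V,\mathcal E)$ be a finite DAG. For each node $w$, let $p_w:\mathbb R^{\mathrm{pa}(w)}\to(0,1)$ and $\mu_w:\mathbb R^{\mathrm{pa}(w)}\to\mathbb R$ be Borel functions. Let $e_w$ have an everywhere positive density and characteristic function $\psi_w$, and let $\xi_w$ be uniform on $(0,1)$. All $e_w$ and $\xi_w$ are independent. The *Hurdle network* $M$ is given by
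$$
Y_w=\mathbb 1\{\xi_w\le p_w(Y_{\mathrm{pa}(w)})\}\,\bigl(\mu_w(Y_{\mathrm{pa}(w)})+e_w\bigr),\qquad w\in\mathcal V .
$$
It is *Gaussian* if $e_w\sim N(0,\sigma_w^2)$ for all $w$.

The $(p,\mu,\sigma^2)$-model of Yu et al. is the Gaussian case in which $\operatorname{logit}p_w$ and $\mu_w$ are *Hurdle polynomials*, that is, polynomials in the parents and their indicators.

The vector $Y$ has a positive density with respect to $\lambda^{\mathcal V}$. Almost surely, $Y_w\neq0$ exactly when $\xi_w\le p_w(Y_{\mathrm{pa}(w)})$. This gives two facts.

- **(F1)** For every $S\subseteq\mathcal V$, the law of $Y_S$ has the same null sets as $\lambda^S$.
- **(F2)** The noise $e_w$ is independent of the vector formed by $\mathbb 1_{Y_w}$ and the non-descendants of $w$.

### 2.2 Hidden Nodes

We observe $Y_{\mathcal O}$ for some $\mathcal O\subseteq\mathcal V$. The number of hidden nodes and their position in the graph are unknown. Our target is the induced subgraph $\mathcal G_{\mathcal O}$, whose edges are the edges of $\mathcal G$ with both ends observed. A path through a hidden node does not count as an edge.

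Let $P_u$ be the law of $Y_u$ given $Y_u\ne0$. Let $P_{uv}$ be the law of $(Y_u,Y_v)$ given that both are nonzero.

**Definition 2 (Forced edges).** A Hurdle network $M'$, on any DAG containing $u$ and $v$, *matches* $M$ at $(u,v)$ if it has the same $P_u$, $P_v$ and $P_{uv}$. An edge $u\to v$ of $M$ is *forced* if it is an edge of every Hurdle network that matches $M$ at $(u,v)$.

The competitor $M'$ may have its own hidden nodes, functions and noise distributions. Networks with the same law of $(Y_u,Y_v)$ certainly match.

### 2.3 Steep Edges

The *response curve* of an edge $u\to v$ is $\gamma_{uv}(x)=\mu_v(x,\mathbf 0)$ for $x\neq0$. Here $u$ takes the value $x$ and all other parents of $v$ are zero.

**Definition 3 (Steep edges).** The edge $u\to v$ is *steep* if $\psi_v$ has no zeros, $\gamma_{uv}$ is continuously differentiable near some $x_0\ne0$, and for some open interval $J\ni\dot\gamma_{uv}(x_0)$,
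$$
\lim_{t\to\infty}\ \sup_{\beta\in J}\ t\,\frac{|\psi_u(\beta t)|}{|\psi_v(t)|}=0. \tag{1}
$$

In words, the noise of the cause, multiplied by the slope, is smoother than the noise of the effect. Condition (1) implies $0\notin J$.

The condition is simple for common noise laws. Suppose that $\psi_v$ has no zeros and that $-\log|\psi_w(t)|\sim(s_wt)^\alpha$ as $t\to\infty$ for $w=u,v$. Then the edge is steep as soon as
$$
|\dot\gamma_{uv}(x_0)|>s_v/s_u\quad\text{at one point }x_0 .
$$
This covers Gaussian noise, where $\alpha=2$ and $s_v/s_u=\sigma_v/\sigma_u$. It also covers any combination of logistic, Student and Gumbel noise, where $\alpha=1$. In all these cases every polynomial response curve of degree at least two is steep.

## 3. Identifiability

### 3.1 Identifiability of Steep Edges

**Theorem 1 (Identifiability with hidden nodes).** *In any Hurdle network, every steep edge is forced.*

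The theorem assumes nothing about the other edges. The nodes $u$ and $v$ may share hidden parents, may be joined by hidden paths, and may have non-additive interactions with hidden nodes. Applying the theorem to each pair gives the following.

**Corollary 2 (Identifiability of the observed graph).** *Suppose that all edges of $\mathcal G_{\mathcal O}$ are steep, and that $M'$ matches $M$ at every pair of nodes in $\mathcal O$. Then $\mathcal G_{\mathcal O}\subseteq\mathcal G'_{\mathcal O}$. If all edges of $\mathcal G'_{\mathcal O}$ are steep as well, then $\mathcal G_{\mathcal O}=\mathcal G'_{\mathcal O}$.*

Thus $\mathcal G_{\mathcal O}$ is the unique smallest graph compatible with the pairwise laws.

**Remark 1.** The proof of Theorem 1 uses only (F1), and (F2) at $u$ and $v$. The other nodes may therefore have arbitrary positive conditional $\lambda$-densities. All the $p_w$ may also depend on a further latent variable that is independent of the noises, such as sequencing depth. A categorical confounder such as cell type is already covered by Definition 1: it is a hidden node that its children read through a step function.

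The effects of the observed parents are identified too. Let $A=\mathrm{pa}(v)\cap\mathcal O$. Call $\mu_v$ *responsive* if, for $\lambda^A$-almost every $y_A$ and every nonempty set $S$ of hidden parents of $v$, all level sets of $y_S\mapsto\mu_v(y_A,y_S,\mathbf 0)$ are Lebesgue null.

**Proposition 3 (Direct effects).** *Let $M$ and $M'$ have the same observed parent set $A$ at $v$ and the same law of $(Y_A,Y_v)$. Suppose that $\psi_v$ has no zeros and that $\mu_v$ and $\mu_v'$ are responsive. Then, for $\lambda^A$-almost every $y_A$,*
$$
\mu_v(y_A,\mathbf 0)-\mu_v(\mathbf 0,\mathbf 0)=\mu'_v(y_A,\mathbf 0)-\mu'_v(\mathbf 0,\mathbf 0).
$$

This is the direct effect of $Y_A$ on the nonzero level of $Y_v$ when the hidden parents are knocked out. If the hidden parents enter additively, it is the direct effect at all of their values.

Sequencing produces counts, and some of its zeros are technical (Dai et al., 2024). Suppose that we observe conditionally independent variables
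$$
N_w\sim\mathrm{Poisson}\bigl(\ell_wD_w\mathbb 1_{Y_w}\exp Y_w\bigr).
$$
Here $\ell_w>0$ is an unknown constant. The dropout indicators $D_w$ are independent of each other and of $Y$, and their success probabilities are positive and unknown.

**Corollary 4 (Counts with dropout).** *If two such models give the same law to $(N_u,N_v)$, and $u\to v$ is a steep edge of the first, then it is an edge of the second.*

### 3.2 The Sharp Threshold for Gaussian Noise

**Theorem 5 (Sharpness).** *Fix $\sigma_u,\sigma_v>0$ and put $\kappa=\sigma_v/\sigma_u$.*

*(a) Let $u\to v$ be an edge with $e_u\sim N(0,\sigma_u^2)$ and $e_v\sim N(0,\sigma_v^2)$. It is forced if $\gamma_{uv}$ is continuously differentiable near some $x_0\neq0$ with $|\dot\gamma_{uv}(x_0)|>\kappa$. It is also forced if $\gamma_{uv}$ is affine with slope $\pm\kappa$.*

*(b) Let $\gamma$ be a smooth function on $\mathbb R$ whose derivatives of all positive orders are bounded, with $\sup|\dot\gamma|<\kappa$. Then there are two Gaussian Hurdle networks with the same law of $(Y_u,Y_v)$ and noise levels $\sigma_u,\sigma_v$. The first has an edge $u\to v$ with response curve $\gamma$, and the second has the edge $v\to u$. If $\gamma$ is affine and nonconstant, both can be chosen as three-node chains with Hurdle polynomials of degree at most two.*

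In particular, a polynomial response curve forces its edge in every network if and only if it is nonlinear or its slope is at least $\kappa$ in absolute value.

### 3.3 Generic Identifiability

Theorem 5(b) shows that an edge with a small slope can be reversible. In the degree-one model this is exceptional. That model is the Gaussian network with
$$
\operatorname{logit}p_w=c_w+\sum_{j\in\mathrm{pa}(w)}(a_{wj}y_j+d_{wj}\mathbb 1_{y_j}),\qquad
\mu_w=b_w+\sum_{j\in\mathrm{pa}(w)}(b_{wj}y_j+\tilde b_{wj}\mathbb 1_{y_j}). \tag{2}
$$

**Theorem 6 (Linear models).** *In (2), fix the variances and the coefficients of all $\mu_w$. Fix nonzero slopes $a_{wj}$ with distinct absolute values. For Lebesgue almost all $(c_w,d_{wj})_{w,j}$, the following holds for all $u\ne v$. If $u$ is an ancestor of $v$, then it is an ancestor of $v$ in every Hurdle network that matches at $(u,v)$. If $u\to v$ and $b_{vu}\neq0$, then this edge is forced.*

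In degree two or higher, the quadratic coefficient of each response curve is a free parameter. Theorems 5(a) and 6 therefore cover all degrees.

**Corollary 7 (Generic identifiability).** *For every DAG and every degree $d\geq1$, all edges are forced at almost every parameter of the $(p,\mu,\sigma^2)$-model with Hurdle polynomials of degree at most $d$. Two networks with such parameters that match at all pairs in $\mathcal O$ have the same induced subgraph on $\mathcal O$.*

## 4. Estimation of the Observed Graph

Since each edge is decided by two variables, no search over graphs or conditioning sets is needed. For an integer $K\ge2$, let $\mathcal N(K)$ be the class of Gaussian Hurdle networks, with observed sets $\mathcal O$, that satisfy two conditions.

1. Every node has $|\mathrm{pa}(w)|\le K$, $\ 1/K\le\sigma_w\le K$, $\ \mathbb E|Y_w|\le K$, and $|\mu_w(y)|+|\operatorname{logit}p_w(y)|\le K(1+\|y\|_\infty)^K$.
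2. For each edge $u\to v$ of $\mathcal G_{\mathcal O}$ there is an open interval $I\subset[-K,K]\setminus\{0\}$ of length $1/K$ on which $\gamma_{uv}$ is twice continuously differentiable, $|\ddot\gamma_{uv}|\le K$, and $|\dot\gamma_{uv}|\ge\sigma_v/\sigma_u+1/K$.

The numbers of observed and hidden nodes, the out-degrees and the depth of the graph are unrestricted. Every polynomial network with nonlinear response curves lies in some $\mathcal N(K)$.

**Theorem 8 (Uniform consistency).** *For each $K$ there are a constant $C$ and an estimator $\hat{\mathcal G}$ with the following properties. From $n$ independent copies of $Y_{\mathcal O}$, with $|\mathcal O|=m$, it is computed in at most $Cm^2n$ elementary operations. For every network in $\mathcal N(K)$,*
$$
\mathbb P(\hat{\mathcal G}\ne\mathcal G_{\mathcal O})\le Cm^2e^{-n/C}.
$$

The estimator evaluates empirical characteristic functions at a finite list of frequencies and compares them with a finite table. The list, the table and $C$ depend only on $K$. We obtain them by compactness, so they are not explicit. The theorem establishes the scaling in $m$ and does not provide a ready procedure.

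## 5. Discussion

In zero-inflated networks, direct regulation can be identified without measuring the rest of the system. Steep edges are determined by their two endpoints, and so are all edges of generic polynomial models. The frequencies of the zeros are never used, which is why independent dropout is harmless.

The results have limits. The parents that enter the level of an observed gene must vanish with positive probability, so a continuous confounder that is always on is not covered. Condition (1) fails for Laplace noise at both endpoints. Edges that act only on $p_v$ are outside our theorems, whereas Yu et al. identify them, under their strong polynomial condition, when nothing is hidden. Finally, identification rests on high frequencies, and as in other deconvolution problems we expect the constant in Theorem 8 to be large. Explicit rates and likelihood methods for parametric submodels are natural next steps.

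## Appendix. Proofs

We begin with three lemmas. Put $Z_w=\mu_w(Y_{\mathrm{pa}(w)})$, and let $\rho_w$ be the law of $Z_w$ given $Y_w\ne0$. For a fixed pair $(u,v)$, let $\nu$ be the law of $(Y_u,Z_v)$ and $\omega$ the law of $(Z_u,Y_v)$, both given $Y_u\neq0$ and $Y_v\ne0$. A measure *charges* a set if it gives the set positive mass.

**Lemma 9.** *In every Hurdle network:*

*(a) $\hat P_w=\psi_w\hat\rho_w$, and $\rho_w$ has an atom at $\mu_w(\mathbf 0)$.*

*(b) If $v$ is not an ancestor of $u$, then $\hat P_{uv}(s,t)=\psi_v(t)\hat\nu(s,t)$.*

*(c) If $u$ is not an ancestor of $v$, then $\hat P_{uv}(s,t)=\psi_u(s)\hat\omega(s,t)$.*

*(d) If $u\to v$, then $\nu$ charges the graph of $\gamma_{uv}$ over every open interval not containing $0$.*

*(e) If $u$ is not a parent of $v$, then $\nu$ does not charge the graph of any injective Borel function on an interval.*

*Proof.* On $\{Y_w\ne0\}$ we have $Y_w=Z_w+e_w$, so the three factorizations follow from (F2). By (F1), the event $\{Y_{\mathrm{pa}(w)}=\mathbf 0,\ Y_w\ne0\}$ has positive probability, which gives the atom. The same holds for $\{Y_u\in I,\ Y_{\mathrm{pa}(v)\setminus u}=\mathbf 0,\ Y_v\ne0\}$ for each such interval $I$, which gives (d).

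For (e), let $f$ be injective. For each $y_{\mathrm{pa}(v)}$, at most one $x\neq0$ solves $f(x)=\mu_v(y_{\mathrm{pa}(v)})$. By Fubini's theorem the set of solutions $(x,y_{\mathrm{pa}(v)})$ is null for $\lambda^{\{u\}\cup\mathrm{pa}(v)}$. Now apply (F1). ∎

**Lemma 10.** *Let $\pi$ be a finite positive measure on $\mathbb R^2$, and let $J$ be an open interval with $\sup_{\beta\in J}t|\hat\pi(-\beta t,t)|\to0$ as $t\to\infty$. Let $\gamma$ be continuously differentiable on an open interval $I$, with $\dot\gamma(I)\subset J$. Then $\pi$ does not charge the graph $\Gamma$ of $\gamma$ over $I$.*

*Proof.* Let $\zeta\ge0$ be continuous with compact support in $I$. Choose a smooth $\theta\ge0$ with compact support in the open cone $\{(-\beta t,t):\beta\in J,\ t>0\}$, such that $\theta(-\dot\gamma(x),1)>0$ for all $x\in\operatorname{supp}\zeta$. Define the Schwartz function
$$
\chi(r,q)=\iint\theta(s,t)e^{i(sr+tq)}\,ds\,dt .
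$$
Uniformly in $(x_0,z_0)$, as $\varepsilon\downarrow0$,
$$
\left|\frac1\varepsilon\int\chi\Bigl(\frac{x-x_0}\varepsilon,\frac{z-z_0}\varepsilon\Bigr)\pi(dx,dz)\right|
\le\frac1\varepsilon\iint\theta(s,t)\Bigl|\hat\pi\Bigl(\frac s\varepsilon,\frac t\varepsilon\Bigr)\Bigr|\,ds\,dt\longrightarrow0,
$$
because $t$ is bounded away from $0$ on the support of $\theta$. Put $z_0=\gamma(x_0)$, integrate against $\zeta(x_0)\,dx_0$, and substitute $x_0=x-\varepsilon r$. This gives
$$
\iint\zeta(x-\varepsilon r)\,\chi\Bigl(r,\frac{z-\gamma(x-\varepsilon r)}\varepsilon\Bigr)\,dr\,\pi(dx,dz)\longrightarrow0 .
$$
The integrand is bounded by $\|\zeta\|_\infty\sup_q|\chi(r,q)|$, which is integrable. It tends to $\zeta(x)\chi(r,\dot\gamma(x)r)$ if $(x,z)\in\Gamma$, and to $0$ otherwise. Fourier inversion gives $\int\chi(r,\beta r)\,dr=2\pi\int\theta(-\beta t,t)\,dt$, with $2\pi$ the usual constant. By dominated convergence,
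$$
\int_\Gamma\zeta(x)\left(\int\theta(-\dot\gamma(x)t,t)\,dt\right)\pi(dx,dz)=0 .
$$
The inner integral is positive on $\operatorname{supp}\zeta$, so $\int_\Gamma\zeta(x)\,\pi(dx,dz)=0$. Since $\zeta$ was arbitrary, $\pi(\Gamma)=0$. ∎

**Lemma 11.** *Let $u\to v$ be an edge of $M$. Suppose that $\psi_v$ has no zeros and that $\gamma_{uv}$ is injective on an open interval $I\not\ni0$. If $M'$ matches $M$ at $(u,v)$ and $u$ is an ancestor of $v$ in $M'$, then $u\to v$ is an edge of $M'$.*

*Proof.* In neither network is $v$ an ancestor of $u$. By Lemma 9(a,b), $\psi_v\hat\nu=\psi_v'\hat\nu'$ and $\psi_v\hat\rho_v=\psi'_v\hat\rho_v'$. Therefore
$$
\psi_v(t)\,\hat\nu(s,t)\,\hat\rho'_v(t)=\psi_v'(t)\,\hat\nu'(s,t)\,\hat\rho_v'(t)=\psi_v(t)\,\hat\nu'(s,t)\,\hat\rho_v(t).
$$
Cancelling $\psi_v$ gives an identity between positive measures:
$$
\nu*(\delta_0\otimes\rho_v')=\nu'*(\delta_0\otimes\rho_v). \tag{3}
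$$
Let $c$ be an atom of $\rho_v'$. By Lemma 9(d), the left side charges the graph of $\gamma_{uv}+c$ over $I$. Hence the right side does too, and so $\nu'$ charges some vertical translate of this graph. By Lemma 9(e), $u$ is a parent of $v$ in $M'$. ∎

### Proof of Theorem 1

Let $u\to v$ be steep. Choose an open interval $I\ni x_0$ with $0\notin I$ and $\dot\gamma_{uv}(I)\subset J$. Since $0\notin J$, the curve is injective on $I$. Let $M'$ match $M$ at $(u,v)$. By Lemma 11, it suffices to show that $u$ is an ancestor of $v$ in $M'$.

Suppose that it is not. Lemma 9(c) for $M'$ gives $\hat P_{uv}=\psi_u'\hat\omega'$, and Lemma 9(a) gives $\psi_u'\hat\rho_u'=\psi_u\hat\rho_u$. Hence
$$
\hat P_{uv}(s,t)\,\hat\rho_u'(s)=\psi_u(s)\,\hat\rho_u(s)\,\hat\omega'(s,t). \tag{4}
$$
The unknown noise of $M'$ has dropped out. Put $\eta=\nu*(\rho_u'\otimes\delta_0)$. By (4) and Lemma 9(b) for $M$,
$$
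|\hat\eta(s,t)|\le\frac{|\psi_u(s)|}{|\psi_v(t)|}. \tag{5}
$$
By (1), and because $|\psi_u|$ is even, Lemma 10 applies to $\eta$. So $\eta$ charges no horizontal translate of the graph of $\gamma_{uv}$ over $I$. But $\nu$ charges this graph and $\rho_u'$ has an atom, so $\eta$ charges one such translate. This is a contradiction. ∎

### Proof of Proposition 3

Let $L_y$ be the law of $Z_v$ given $Y_A=y$ and $Y_v\ne0$. By (F1), for almost every $y$ the corresponding conditional law of the hidden parents is equivalent to the product of copies of $\lambda$. Responsiveness then implies that $L_y$ has exactly one atom, located at $\mu_v(y,\mathbf 0)$. The same holds for $L'_y$.

By (F2), $\psi_v\hat L_y=\psi_v'\hat L_y'$ for almost every $y$. These statements hold in particular at $y=\mathbf 0$, which has positive $\lambda^A$-measure. Cross-multiplying as in Lemma 11 gives $L_y*L'_{\mathbf 0}=L'_y*L_{\mathbf 0}$. Each side has exactly one atom, located at the sum of the atoms of its factors. Equating the two locations proves the claim. ∎

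### Proof of Corollary 4

Let $\Lambda_u,\Lambda_v$ be the Poisson rates. For $a,b\in[0,1]$,
$$
\mathbb E\bigl[(1-a)^{N_u}(1-b)^{N_v}\bigr]=\mathbb E\,e^{-a\Lambda_u-b\Lambda_v}.
$$
So the law of the counts determines the law of the rates. Condition on positive rates and take logarithms. As dropout is independent of $Y$, this yields $P_u$, $P_v$ and $P_{uv}$, translated by $\log\ell_u$ and $\log\ell_v$.

Adding a constant to the nonzero values of a node gives, almost surely, a Hurdle network on the same graph, with the same noises and translated response curves. This preserves steepness, after moving $x_0$ slightly if necessary. The two translated networks match, and Theorem 1 applies. ∎

### Proof of Theorem 5

**(a)** The first case is a steep edge. In the second, let the slope be $b=\pm\kappa$. By Lemma 11, it is again enough to exclude a matching network in which $u$ is not an ancestor of $v$.

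Given such a network, the measure $\eta$ in (5) charges a line $\Gamma=\{z=b_0+bx\}$. Moreover, (5) gives
$$
|\hat\eta(r-bt,t)|\le\exp\bigl(\sigma_u^2rbt-\sigma_u^2r^2/2\bigr).
$$
By dominated convergence, as $T\to+\infty$ or $T\to-\infty$,
$$
\frac1T\int_0^Te^{-ib_0t}\hat\eta(r-bt,t)\,dt\longrightarrow\int_\Gamma e^{irx}\,\eta(dx,dz).
$$
For $r\ne0$, choose the sign of $T$ so that $rbT<0$. The bound shows that the limit is $0$. Letting $r\to0$ gives $\eta(\Gamma)=0$, a contradiction.

**(b)** By rescaling, assume $\sigma_u=\sigma_v=1$. Write $(X,Y)$ for $(Y_u,Y_v)$.

*Affine curves.* After shifting the nonzero values of $Y$, let $\gamma(x)=bx$ with $0<|b|<1$. Give $(X,Y)$ the $\lambda^2$-density proportional to
$$
\exp\{-(x^2-2bxy+y^2)/2\}.
$$
Given $X=x$, the variable $Y$ is nonzero with log odds $\log\sqrt{2\pi}+b^2x^2/2$, and is then $N(bx,1)$. The nonzero part of $X$ is a mixture of $N(0,1)$ and $N(0,1/(1-b^2))$. This mixture is the law of $H+e$, where $e$ is standard normal and $H$ is an independent Hurdle root with nonzero part $N(0,b^2/(1-b^2))$. So the law arises from a chain $H\to X\to Y$ in which $p_u$ is constant. It is symmetric in $x$ and $y$, so it also arises from a chain $H\to Y\to X$.

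*General curves.* Let $\mathsf N$ be the standard normal law. Let $\mathsf N_1$ and $\mathsf N_2$ denote convolution with $\mathsf N$ in the first and second coordinate. Let $\nu_0$ be the image of $\mathsf N$ under $x\mapsto(x,\gamma(x))$, and fix $\sup|\dot\gamma|<L_1<L_2<1$.

On the cone $|s|\ge L_1|t|$ we have $|s+t\dot\gamma(x)|\ge c(|s|+|t|)$ for some $c>0$. Repeated integration by parts shows that $\hat\nu_0$ and all its derivatives decay there faster than any power. Each derivative of $\hat\nu_0$ is also bounded on $\mathbb R^2$.

Choose a smooth, real, even function $B(s,t)$ with bounded derivatives. Outside the unit disc, let it equal $1$ where $|s|\le L_1|t|$ and $0$ where $|s|\ge L_2|t|$. Then $(1-B)\hat\nu_0$ and $e^{(s^2-t^2)/2}B\hat\nu_0$ are the Fourier transforms of real Schwartz functions $r_1$ and $r_2$, and
$$
\mathsf N_2(\nu_0-r_1)=\mathsf N_1r_2 .
$$
Let $k(x,z)=C(1+x^2+z^2)^{-2}$, with $C$ so large that $\mathsf N_1k\ge|r_1|$ and $\mathsf N_2k\ge|r_2|$. Identifying functions with Lebesgue densities, define the finite positive measures
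$$
\bar\nu=\nu_0+(\mathsf N_1k-r_1)+\mathsf N\otimes\delta_0,\qquad
\bar\omega=(\mathsf N_2k+r_2)+\delta_0\otimes\mathsf N .
$$
They satisfy $\mathsf N_2\bar\nu=\mathsf N_1\bar\omega=:F$. Give $(X,Y)$ the law proportional to
$$
F+\mathsf N\otimes\delta_0+\delta_0\otimes\mathsf N+\delta_0\otimes\delta_0 .
$$

The nonzero part of $X$ is proportional to $\mathsf N*(\bar\omega_1+\delta_0)$, where $\bar\omega_1$ is the first marginal of $\bar\omega$. Given $X=x$, the variable $Y$ is nonzero with a probability in $(0,1)$, and then has law $\mathsf N*L_x$. For $x\ne0$, the kernel $L_x$ is the disintegration of $\bar\nu$, and it has an atom at $\gamma(x)$, of mass $a(x)>0$ say. For $x=0$ we have $L_0=\delta_0$, and we use its atom at $0$ in place of $\gamma(0)$.

To realize $L_x$, add a hidden child $H$ of $X$ that is zero with probability $a(X)/2$ and otherwise standard normal. Put $\mu_v(x,0)=\gamma(x)$. For $h\ne0$, let $\mu_v(x,h)$ be the $\Phi(h)$-quantile of the normalization of $L_x-\tfrac12a(x)\delta_{\gamma(x)}$, where $\Phi$ is the standard normal distribution function. Then $\mu_v(X,H)$ has conditional law $L_X$. In the same way, the normalization of $\bar\omega_1+\delta_0$ is the law of a function of a hidden root. Letting $p_v$ depend on $X$ alone and $p_u$ be constant gives the first network.

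For the second network, exchange the two coordinates and the roles of $\bar\nu$ and $\bar\omega$. The required atoms are present, because the disintegration of $\bar\omega$ given its second coordinate has an atom at $0$. ∎

### Proof of Theorem 6

The second claim follows from the first and Lemma 11. There are finitely many pairs, so fix $v$ and an ancestor $u$. Delete all nodes other than $v$ and its ancestors; this does not change the law of $(Y_u,Y_v)$. Let $k$ be the remaining child of $u$ with the largest value of $a:=|a_{ku}|$.

Write $\eta_w=\operatorname{logit}p_w$, and let $\phi_w$ be the $N(0,\sigma_w^2)$ density. The conditional $\lambda$-density of node $w$ is $S_wG_w$, where
$$
S_w=\frac{\exp(\eta_w\mathbb 1_{y_w})}{1+\exp\eta_w},\qquad G_w=\phi_w(y_w-\mu_w)^{\mathbb 1_{y_w}}.
$$
Up to a constant factor, the first marginal of $P_{uv}$ has density
$$
F(x)=\int\mathbb 1_{y_v}\prod_wS_wG_w\;d\lambda(y_{-u}),
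$$
evaluated at $y_u=x$ with $\mathbb 1_{y_u}$ set to $1$. Integrating out the other nodes shows that $F\le\sup\phi_u$.

*Step 1: continuation to a strip.* Replace $x$ by $z=x+i\tau$ with $|\tau|<\pi/a$. The modulus of each $G_w$ grows by at most a constant factor. For real $\alpha$ and $|\vartheta|<\pi$,
$$
|1+e^{\alpha+i\vartheta}|\ge(1+e^\alpha)\cos(\vartheta/2). \tag{6}
$$
Every child $w\ne k$ of $u$ has $|a_{wu}|<a$. So the modulus of the integrand at $z$ is at most $C/\cos(a\tau/2)$ times the integrand at $x$. By Cauchy's formula and Fubini's theorem, $F$ is holomorphic in the strip. Furthermore,
$$
\delta\,|F(x+i\pi/a-i\delta)|\le C'\qquad\text{for all }x\in\mathbb R,\ 0<\delta<\pi/a. \tag{7}
$$

*Step 2: the boundary of the strip.* Define $x_0$ by $c_k+d_{ku}+a_{ku}x_0=0$, and put $z_0=x_0+i\pi/a$. Then
$$
\operatorname{Re}\eta_k=a_{ku}(x-x_0)+\sum_{j\in\mathrm{pa}(k)\setminus u}(a_{kj}y_j+d_{kj}\mathbb 1_{y_j}).
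$$
All $a_{kj}$ are nonzero. So, up to a null set, this vanishes only when $x=x_0$ and the other parents of $k$ are zero. At $z=x+i\pi/a-i\delta$, as $\delta\downarrow0$, the product $\delta S_k$ tends to $(-1)^{\mathbb 1_{y_k}}/(ia_{ku})$ in that case and to $0$ otherwise. Dominated convergence, with the bound of Step 1, gives
$$
\lim_{\delta\downarrow0}\delta F(x+i\pi/a-i\delta)=\frac{R}{ia_{ku}}\,\mathbb 1\{x=x_0\}, \tag{8}
$$
where, with $y_u=z_0$,
$$
R=\int\mathbb 1_{y_v}\,\mathbb 1\{y_{\mathrm{pa}(k)\setminus u}=\mathbf 0\}\,(-1)^{\mathbb 1_{y_k}}\,G_k\prod_{w\ne k}S_wG_w\;d\lambda(y_{-u}).
$$

*Step 3: if $R\ne0$, the ancestral relation is forced.* Suppose that $u$ is not an ancestor of $v$ in a matching network $M'$. By (4) at $t=0$, the function $F*\rho_u'$ is the convolution of $\phi_u$ with a finite measure, so it extends to an entire function. By Step 1 and the identity theorem, this extension equals $\int F(z-y)\,\rho_u'(dy)$ in the strip. Let $c$ be an atom of $\rho_u'$. By (7), (8) and dominated convergence,
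$$
\delta\,(F*\rho_u')(z_0+c-i\delta)\longrightarrow\rho_u'(\{c\})\,\frac R{ia_{ku}} .
$$
For an entire function the limit is $0$. Hence $R=0$.

*Step 4: $R\neq0$ almost everywhere.* Fix $c_k$ and $d_{ku}$, which fixes $z_0$. Regard $R$ as a function of the remaining $c_w$ and $d_{wj}$. By (6), the factors $S_w$ with $w\ne k$ are uniformly bounded when these parameters have arbitrary real parts and small imaginary parts. The function $\prod_w|G_w|$ is integrable and does not involve them. So $R$ is real analytic in these parameters, and by Fubini's theorem it suffices to show that it is not identically zero.

Choose a directed path $k=k_0\to\dots\to k_r=v$, with $r=0$ if $k=v$. Put $c_u=T$, put $c_w=-T$ for all $w\notin\{u,k\}$, and put $d_{k_ik_{i-1}}=2T$ for $1\le i\le r$. Set the other free $d_{wj}$ to zero. As $T\to\infty$, the following limits hold pointwise:

- $S_u\to1$;
- $S_w\to\mathbb 1\{y_w=0\}$ for each $w\ne u$ off the path;
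- $S_{k_i}\to\mathbb 1\{\mathbb 1_{y_{k_i}}=\mathbb 1_{y_{k_{i-1}}}\}$ for $i\ge1$.

In the limit, the factor $\mathbb 1_{y_v}$ requires all nodes of the path to be nonzero, and all other nodes except $u$ are zero. The latter include the parents of $u$ and the other parents of $k$. A Gaussian density with complex mean still integrates to one. Integrating out $k_r,\dots,k_0$ in this order, dominated convergence gives $R\to-\phi_u(z_0-b_u)\ne0$. ∎

### Proof of Theorem 8

All constants in this proof depend only on $K$.

*Step 1: uniform positivity.* Fix a topological order. Let $A$ be an event determined by the nodes before $w$, with $\mathbb P(A)\ge c$. By Markov's inequality, the parents of $w$ are bounded by $2K^2/c$ on a part of $A$ of probability at least $c/2$. On that part $\mu_w$ is bounded, and $p_w$ is bounded away from $0$ and $1$. So $\mathbb P(A,Y_w=0)$ and $\mathbb P(A,Y_w\in I_0)$ have a positive lower bound depending only on $c$ and $K$, for every interval $I_0\subset[-K,K]\setminus\{0\}$ of length $1/(2K)$.

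Applying this at most $K+1$ times gives a constant $c_0>0$ such that:

- $\mathbb P(Y_u\ne0,\ Y_v\ne0)\ge c_0$ for all $u,v$;
- $\rho_w(\{\mu_w(\mathbf 0)\})\ge c_0$ for all $w$;
- for each edge of $\mathcal G_{\mathcal O}$, the measure $\nu$ gives mass at least $c_0$ to the graph of $\gamma_{uv}$ over the closed middle half of $I$.

With the moment bound, the first item shows that the laws $P_w$, $P_{uv}$, $\rho_w$, $\nu$ and $\omega$ arising in $\mathcal N(K)$ form tight families.

*Step 2: separation.* Let $\mathcal A_1$ be the set of triples $(P_u,P_v,P_{uv})$ that arise in $\mathcal N(K)$ from observed pairs with $u\to v$. Let $\mathcal A_0$ be the set that arises from all other ordered pairs of observed nodes. Their weak closures are compact. We claim that they are disjoint.

Otherwise there are networks $M_j$ with the edge and $M_j'$ without it whose triples have a common limit. Pass to a subsequence along which the noise levels, the laws in Step 1, the locations $\mu_w(\mathbf 0)$ for $w=u,v$ and the intervals converge in both sequences. By the Arzelà–Ascoli theorem, we may also assume that the response curves of $M_j$ converge, with their derivatives, to a curve $\gamma$ on the limit interval $I$.

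The factorizations of Lemma 9 pass to the limit. By Step 1 and the portmanteau theorem, the limits of $\rho_u'$ and $\rho_v'$ have atoms, and the limit $\nu$ charges the graph of $\gamma$. Also $|\dot\gamma|\ge\sigma_v/\sigma_u+1/K$ on $I$.

Suppose first that $u$ is not an ancestor of $v$ in infinitely many $M_j'$. Then (5) holds in the limit, and Lemma 10 gives a contradiction as in the proof of Theorem 1.

Otherwise (3) holds in the limit, so the limit $\nu'$ charges the graph of $\gamma+c$ over $I$ for some $c$. For $\varepsilon>0$, consider the open set
$$
U=\{(x,z):x\in I,\ |z-\gamma(x)-c|<\varepsilon\}.
$$
Its horizontal sections have length at most $2K\varepsilon$. In $M_j'$, the node $u$ is not a parent of $v$. The $\lambda$-density of $(Y_u,Y_{\mathrm{pa}(v)})$ is at most $K^{K+1}$, because each node conditional is at most $K$. Splitting according to whether some parent of $v$ exceeds a level $T$ in absolute value, we obtain
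$$
c_0\,\nu_j'(U)\le K^2/T+K^{K+1}(2T+1)^K\cdot2K\varepsilon .
$$
The same bound holds for $\nu'$, since $U$ is open. Letting $\varepsilon\to0$ and then $T\to\infty$ shows that $\nu'$ does not charge the graph. This contradiction proves the claim.

*Step 3: the estimator.* Distinct triples differ in one of their characteristic functions at some frequency, and the value at a fixed frequency is weakly continuous. By compactness there are finitely many frequencies and a number $\Delta>0$ with the following property. The vector $\Psi$ of real and imaginary parts of the three characteristic functions at these frequencies differs by at least $4\Delta$, in maximum norm, between any element of $\mathcal A_0$ and any element of $\mathcal A_1$.

Fix a finite $\Delta$-net of $\Psi(\mathcal A_1)$ contained in that set. For each ordered pair, compute the empirical version of $\Psi$ from the observations in which the relevant coordinates are nonzero. Declare $u\to v$ if it lies within $2\Delta$ of the net, and declare no edge if there are no such observations. The decision is correct whenever the empirical vector is within $\Delta$ of the true one.

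By Step 1 and Hoeffding's inequality, at least $c_0n/2$ observations are usable, except with probability $e^{-c_0^2n/2}$. Given which observations these are, they are independent draws from the relevant conditional law. A second application of Hoeffding's inequality bounds the error probability for one pair by $Ce^{-n/C}$. Each pair requires $O(n)$ operations. Summing over the $m(m-1)$ ordered pairs completes the proof. ∎
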